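\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{recollection}[theorem]{Recollection}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\LSym}{LSym}
\DeclareMathOperator{\SP}{SP}
\DeclareMathOperator{\PSh}{PSh}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Div}{Div}
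\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Ga}{\mathbb{G}_{\mathrm{a}}}
\newcommand{\Mm}{\mathbb{M}_{\mathrm{m}}}
\newcommand{\GadR}{\mathbb{G}_{\mathrm{a}}^{\mathrm{dR}}}
\newcommand{\Gash}{\mathbb{G}_{\mathrm{a}}^{\sharp}}
\newcommand{\Wbig}{W^{\mathrm{big}}}
\newcommand{\Syn}{\mathrm{Syn}}
\newcommand{\ZpP}{\mathbb{Z}_p^{\Delta}}
\newcommand{\ZpN}{\mathbb{Z}_p^{\mathcal{N}}}
\newcommand{\ZpS}{\mathbb{Z}_p^{\mathrm{Syn}}}
\newcommand{\jdR}{j_{\mathrm{dR}}}
\newcommand{\jHT}{j_{\mathrm{HT}}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\Lin}{\mathrm{Lin}}
\newcommand{\Alg}{\mathrm{Alg}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
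\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cY}{\mathcal{Y}}

\title{The syntomification in the moduli of derived ring stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Working over discrete base rings, Lahoti and Manam embedded the syntomification of a ring $A$ into the moduli of $A$-algebra stacks, and showed that the image is cut out by a condition on multiplicative monoids.
We construct the theory of strict ring stacks which they proposed, and prove both statements in it over every $p$-nilpotent animated base.
For ordinary ring stacks we find the exact range of validity: each of the two statements holds over all $n$-truncated bases if and only if $n\le 2p-3$.
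\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Drinfeld \cite{Dr} and Bhatt--Lurie \cite{BL,Bh} organize prismatic cohomology and its specializations into a single family of ring stacks, parametrized by the stack $\ZpS$.
Answering a question of Drinfeld, Lahoti and Manam \cite[Theorem 1.7.4]{LM} proved that this family embeds $\ZpS$ in the moduli of all ring stacks.
They also proved that membership in the image depends only on the multiplicative monoid.

Their theorem concerns points with values in discrete rings.
But the syntomification $A^\Syn$ of a ring $A$ is a derived stack, usually not a classical one, and one would like a moduli description of all of its points.
Lahoti and Manam expected their theorem to fail over animated rings \cite[Warning 5.1]{LM}.
They suggested that full faithfulness would be restored by a suitable notion of \emph{strict} ring stack, in which sums and products extend from the powers of an affine scheme to its symmetric powers \cite[Remark 5.3]{LM}.
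We settle both points.

Strict ring stacks are defined in \S\ref{sec:strict}, and our main theorem about them is the following.
Call a stack \emph{cohesive} if it is nilcomplete and infinitesimally cohesive in the sense of \cite[\S 17.3]{SAG}.

\begin{introthm}\label{thmA}
Let $A$ be an animated ring and $R$ a $p$-nilpotent animated ring.
The natural functor from $A^\Syn(R)$ to the category of strict $A$-algebra stacks over $R$ is fully faithful.
For a strict $A$-algebra stack $\cR$ over $R$, the following are equivalent:
\begin{enumerate}
\item $\cR$ comes from an $R$-point of $A^\Syn$;
\item $\cR$ is cohesive, and its base change to $\pi_0(R)/J$ comes from $A^\Syn$ for some nilpotent ideal $J$;
\item the abelian monoid stack $\Mm(\cR)$ comes fpqc-locally from $\ZpS$.
\end{enumerate}
\end{introthm}

In (3) the monoid is regarded without its strict structure.
For \emph{ordinary} ring stacks, that is, sheaves of animated rings, we determine exactly how far the theorem extends.

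\begin{introthm}\label{thmB}
Replace strict $A$-algebra stacks by ordinary ones in Theorem \ref{thmA}, and fix $n\ge 0$.
As statements about all $A$ and all $n$-truncated $R$:
\begin{enumerate}
\item[(a)] full faithfulness holds if and only if $n\le 2p-3$;
\item[(b)] the equivalence of \textup{(1)} and \textup{(3)} holds if and only if $n\le 2p-3$;
\item[(c)] the equivalence of \textup{(1)} and \textup{(2)} holds if and only if $n\le 2p-4$.
\end{enumerate}
In each case, for the first excluded $n$, there is a counterexample with $A=\Z$ and $R=\Fp\oplus\Fp[n]$.
\end{introthm}

\begin{remark*}
The case $n=0$ of (a) and (b) is the theorem of Lahoti and Manam.
Theorem \ref{thmB} confirms their expectation that the naive derived statement is false.
However, the base ring which they proposed for a counterexample, $\Fp\oplus\Fp[3]$ with $p\ge5$, lies in the range where it is true.
Condition (2) should be compared with the second condition of \cite[Theorem 1.7.4]{LM}, which requires a presentation of $\cR$ as a quotient of $W$, and with Mondal's rigidity theorem for de Rham cohomology \cite{Mo}.

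We use the theorem of Lahoti and Manam once, for the implication (3)$\Rightarrow$(1) over discrete rings (Recollection \ref{LMthm}).
The proof of full faithfulness is independent of it.
\end{remark*}

Let us outline the argument.
The ring stacks coming from $\ZpS$ are limits of Weil restrictions of $\Ga$, so maps between them are governed by their \emph{characters}, that is, their ring maps to $\Ga$.
In \S\ref{sec:ff} we compute strict characters by attaching to a strict ring stack an algebra of distributions, whose underlying module depends only on the additive monoid.
The input is that the positive rational Witt vectors form the free monoid on the pointed affine line, and that they have the same graded functions as $\Wbig$.
This idea goes back to Cartier; we take it from \cite[Appendix A]{Ma} and \cite[\S 1.2]{LM}.

In \S\ref{sec:compare} we compare strict and ordinary maps.
The difference is measured by the cohomology of pointwise symmetric powers of affine space, which we show vanishes in degrees $1,\dots,2p-3$.
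(A range of this kind, also coming from the homology of Eilenberg--Mac Lane spaces and symmetric groups, is familiar from Breen's work on extensions of group schemes \cite{Br69}.)
One degree further, an interpolation argument recovers strictness of addition from strictness of multiplication; this is why (b) holds in a larger range than (c).
The descriptions of the image then follow by deformation theory in \S\ref{sec:main}.
Finally, in \S\ref{sec:counter} we construct the counterexamples from Breen's higher extensions of the additive group \cite{Br78}.

\subsection*{Conventions}

Rings, rigs and monoids are commutative, and categories are $\infty$-categories unless called $1$-categories.
A prestack over an animated ring $R$ is a functor from animated $R$-algebras to anima (of a larger universe), and a stack is an fpqc sheaf.\footnote{The stacks of \cite{LM} are required to be accessible. All the ring stacks we construct are, so this makes no difference.}
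An abelian monoid stack is a sheaf of animated monoids, and $\Mm(\cR)$ is the multiplicative monoid of $\cR$; we put $\Mm=\Mm(\Ga)$.
We regard $\ZpN$ and $A^\Syn$ as stacks of categories, so full faithfulness includes non-invertible morphisms.
A ring is $n$-truncated if its $\pi_i$ vanishes for $i>n$.
The phrase ``in degrees $\ge c$'' refers to cohomological degrees.
We write $W$ for the $p$-typical Witt vectors and $w_r\colon W\to\Ga$ for the ghost maps.
From \S\ref{sec:ff} on, $R$ is a $p$-nilpotent animated ring.

\section{Strict ring stacks}\label{sec:strict}

We make the suggestion of \cite[Remark 5.3]{LM} precise.
To avoid questions of coherence, we start from a $1$-category of simplicial models.

\begin{recollection}
Let $P$ be a simplicial ring, and let $\Fl_P$ be the opposite of the $1$-category of degreewise flat simplicial $P$-algebras.
Inverting weak equivalences in $\Fl_P$ yields the affine derived $P$-schemes.
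Prestacks over $P$ therefore form a reflective subcategory of $\PSh(\Fl_P)$, closed under colimits; write $\ell$ for the reflection.
By a \emph{family} we mean a coproduct of representable presheaves on $\Fl_P$.

For a flat module $M$, the divided power $\Gamma^mM=(M^{\otimes m})^{\Sigma_m}$ is flat and commutes with base change.
Tensor products and divided powers preserve weak equivalences of degreewise flat simplicial modules \cite[I.3.3, I.4.2.2]{Il}.
For a family $X=\bigsqcup_i\Spec S_i$, the family
\[ \Sym^mX=\bigsqcup_{\sum m_i=m}\Spec\bigotimes_i\Gamma_P^{m_i}S_i \]
is the quotient of $X^m$ by $\Sigma_m$ in the $1$-category of families, and this quotient is preserved by products with other families.
It follows that $\Sym X=\bigsqcup_m\Sym^mX$ is the free monoid on $X$ in families, and that $TX=\Sym\Sym X$ is the free rig.
\end{recollection}

\begin{definition}
Let $\cT_P$ be the $1$-category of rigs in families of the form $TX$, with $X$ a finite family.
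Let $\cP_\Sigma(\cT_P)$ be the category of presheaves on $\cT_P$ taking finite coproducts to products.
For such a presheaf $\cA$, define $U\cA\in\PSh(\Fl_P)$ by $U\cA(X)=\cA(TX)$.

We call $\cA$ a \emph{strict rig} over $P$ if $U\cA$ inverts weak equivalences, so that it is a prestack.
We call it a \emph{strict ring stack} if moreover $U\cA$ is a stack and the rigs $\pi_0U\cA(X)$ are rings.
\emph{Strict monoids} are defined like strict rigs, with $\Sym$ in place of $T$.
\end{definition}

\begin{lemma}\label{monad}
Strict rigs form a reflective subcategory of $\cP_\Sigma(\cT_P)$, and the reflection lies over $\ell$.
The functor $U$ from strict rigs to prestacks is monadic and preserves sifted colimits.
Its monad, again written $T$, takes $\ell X$ to $\ell TX$ for every family $X$.
The same holds for strict monoids and $\Sym$.
\end{lemma}
\begin{proof}
On $\cP_\Sigma(\cT_P)$, the functor $U$ is conservative and preserves limits and sifted colimits, and its left adjoint takes a finite family $X$ to $TX$.
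The strict rigs are the local objects for the maps $Tv$, with $v$ a weak equivalence in $\Fl_P$.

Consider the maps $g$ such that $\ell U(g\sqcup\id_Z)$ is an equivalence for all $Z\in\cP_\Sigma(\cT_P)$.
This class contains the identities, satisfies two-out-of-three, and is closed under finite coproducts and sifted colimits.
It is therefore strongly saturated.
It contains $Tv$: by taking sifted colimits we may assume $Z=TY$, and $T(v\sqcup\id_Y)$ is a weak equivalence on each component.
Hence it contains the unit maps of the reflection, which proves the first claim.
The others follow from it and the Barr--Beck--Lurie theorem.
\end{proof}

We usually omit $U$ and $\ell$ from the notation.

\begin{construction}[Base change]
A map $f\colon P\to P'$ induces $\cT_P\to\cT_{P'}$, and restriction along it is a functor $f_*$ on strict rigs lying over Weil restriction.
Its left adjoint $f^*$ lies over pullback of prestacks, as one checks on the free objects $TX$.
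In particular $f^*$ is an equivalence if $f$ is a weak equivalence, so the category of strict rigs depends functorially on the animated ring $R$ modelled by $P$.

Strict ring stacks satisfy fpqc descent in $R$.
Indeed, the functor to descent data and its right adjoint, a limit of Weil restrictions, both commute with $U$.
The unit and counit are then equivalences because this is so for stacks.
The same remarks apply to strict monoids.
\end{construction}

\begin{construction}[Forgetting structure]
A strict rig has an additive and a multiplicative strict monoid.
It also has an underlying presheaf of animated rigs, since $TX$ is a co-rig in $\cT_P$ for $X\in\Fl_P$.
An animated rig whose $\pi_0$ is a ring is the same thing as an animated ring, so a strict ring stack has an underlying ordinary ring stack.

Write $\SP X=\bigsqcup_m\SP^mX$ for the pointwise free animated monoid on a prestack $X$, and $T_0=\SP\SP$ for the pointwise free animated rig.
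The forgetful functors give maps of monads $\SP\to\Sym$ and $T_0\to T$.
\end{construction}

\begin{construction}[Examples]\label{examples}
A flat affine ring scheme $Y$ over $\Z$ represents a presheaf on $\cT_P$, whose reflection is a strict ring stack with underlying stack $Y$.
For a flat affine quasi-ideal $M\to Y$, realizing the simplicial ring scheme $Y\times M^\bullet$ gives a strict structure on the pointwise quotient $Y/M$.

The global sections functor $\cA\mapsto\cA(R)$ has a left adjoint from animated rigs to strict rigs.
Given maps of animated rings $C\leftarrow C_0\to\cA(R)$, we may thus form a pushout $\cA\otimes_{C_0}C$ of strict rigs.
It is computed pointwise.
To see this, use the bar construction and sifted colimits to reduce to $C_0=\N$, $C=\N[a]$ and $\cA=TX$, where the claim is that $T(X\sqcup *)=(TX)[a]$.
For example, $\Ga\otimes_RB$ is the Weil restriction of $\Ga$ along $R\to B$.

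A \emph{strict $A$-algebra stack} is a strict ring stack $\cR$ with a map $A\to\cR(R)$.
\end{construction}

\section{Full faithfulness}\label{sec:ff}

In this section all ring stacks and all maps between them are strict.

\subsection{Prismatization}

For a $W$-algebra $\cA$, write $F_*\cA$ for its restriction of scalars along $F\colon W\to W$, and put $\GadR=F_*W/p$.
The identities $FV=p$ and $w_rV^r=p^r$ define maps of quasi-ideals which are the identity on the sources.
They give descriptions of $W$ and $W_{r+1}$ as pullbacks of $W$-algebras:
\begin{equation}\label{squares}
 W\simeq F_*W\times_{\GadR}\Ga,\qquad W_{r+1}\simeq W_r\times_{\Ga/p^r}\Ga .
\end{equation}
In the second, $W_{r+1}$ maps to $\Ga$ by $w_r$.

\begin{recollection}[{\cite[\S 5.3]{Bh}, \cite[\S 6]{GM}}]
For an animated ring $B$, let $\Div(B)$ be the category of generalized Cartier divisors $L\to B$.
The quotient $B/L$ is the universal $B$-algebra with a nullhomotopy of the map from $L$, so $L\mapsto B/L$ is fully faithful.
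The Cartier--Witt divisors form a full subcategory $\ZpP(R)\subseteq\Div(W(R))$, which is a groupoid.

The category $\ZpN(R)$ consists of triples $x=(I,L,u)$, where $I\in\ZpP(R)$, $(t\colon L\to R)\in\Div(R)$, and
\[ u\colon I/p\to L\otimes_R\GadR(R) \]
is a morphism in $\Div(\GadR(R))$.
There are disjoint open immersions $\jdR,\jHT\colon\ZpP\to\ZpN$.
The first is the locus where $t$ is invertible, and the second, $I\mapsto(F^*I,I\otimes_{W(R)}R,\id)$, is the locus where $u$ is invertible.
Their coequalizer in stacks of categories is $\ZpS$.
On discrete rings these are the stacks used in \cite{Dr,LM}, and there $\ZpN\to\ZpS$ is an \'etale cover \cite[\S 6.1]{Bh}.
\end{recollection}

\begin{construction}
For $x=(I,L,u)$, use Construction \ref{examples} to form
\[ \cP_x=F_*\bigl(W\otimes_{W(R)}W(R)/I\bigr),\qquad \cG_x=\Ga\otimes_RR/L,\qquad \cD_x=\GadR\otimes_RR/L . \]
The morphism $u$ gives a map $\cP_x\to\cD_x$, surjective on $\pi_0$, and we set
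\[ \cR_x=\cP_x\times_{\cD_x}\cG_x . \]
This is a strict $W$-algebra, functorial in $x$ and $R$.
Its underlying ordinary ring stack is the usual $\Ga^{\mathcal N}$ \cite[Definition 6.4.5]{GM}.

We have $\cR_{\jdR I}=F_*(W/I)$, and $\cR_{\jHT I}=W/I$ by \eqref{squares}.
Forgetting the $W$-algebra structures gives an isomorphism $\gamma\colon\cR_{\jdR I}\to\cR_{\jHT I}$.
By descent we obtain a functor from $\ZpS$ to strict ring stacks.
As usual, $A^\Syn(R)$ is the category of pairs of $x\in\ZpS(R)$ and a map $A\to\cR_x(R)$.
Thus the functors of Theorems \ref{thmA} and \ref{thmB} are pulled back from the case $A=\Z$, and \emph{it suffices to treat that case}.
\end{construction}

Call a prestack \emph{polynomial} if it lies in the closure under sifted colimits of the coproducts of affine spaces, possibly of infinite dimension.

\begin{lemma}\label{presentation}
If $I$ and $L$ are free, as is true Zariski-locally, there are cofiber sequences of presheaves of connective complexes
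\[ W\to W\oplus W\to E,\qquad W\to E\to\cR_x . \]
In particular $\cR_x$ is then polynomial.
For every $x\in\ZpS(R)$ it is a cohesive stack.
\end{lemma}
\begin{proof}
Put $E=F_*W\times_{\cD_x}\cG_x$, which gives the second sequence.
Reducing \eqref{squares} modulo $[t]$, we find $E=F_*W\times_{F_*W/[t^p]}W/[t]$, and this is the cofiber of $(F,[t])\colon W\to F_*W\oplus W$.

The cofiber of $K\to K'$ is the realization of $K'\times K^\bullet$, and polynomial prestacks are closed under finite products.
So $\cR_x$ is polynomial.
As a functor to $\mathcal D(\Z)$, $W$ is a cohesive sheaf, being a limit of extensions of $\Ga$.
The same then holds for $\cR_x$, and these properties are fpqc-local on $R$.
\end{proof}

\subsection{Linearization}

\begin{construction}
Fix a simplicial ring $P$ modelling $R$.
Let $\Lin$ be the category of functors from degreewise flat simplicial $P$-modules to anima which preserve finite products and invert weak equivalences.
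It is the connective part of a stable category, in which we will form fibers.
Write $M^\vee\in\Lin$ for the object corepresenting evaluation at $M$.

Define $\Alg$ in the same way, but allow as morphisms $M\to M'$ all polynomial laws of bounded degree \cite{Ro}, that is, all elements of $\bigoplus_m\Hom_P(\Gamma^mM,M')$.
The proof of Lemma \ref{monad} shows that $\Alg\to\Lin$ is monadic and preserves sifted colimits, and that the free algebra on $M^\vee$ is $\bigoplus_m(\Gamma^mM)^\vee$.
The initial algebra $\one$ takes $M$ to its underlying anima.
For $C\in\Alg$, the animated ring $C(P)$ acts on the underlying object of $C$.
As in Construction \ref{examples} we may invert any $c\in\pi_0C(P)$, and the underlying object of $C[c^{-1}]$ is the telescope of $c$.

A morphism $TX\to TY$ in $\cT_P$ induces a map $\cO(Y)\to\cO(X)$ on rig maps to $\Ga$, compatibly with base change.
This is a polynomial law of bounded degree, and it is linear if the morphism comes from a map of additive monoids $\Sym X\to\Sym Y$.
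Restriction along $TX\mapsto\cO(X)$ therefore gives functors from $\Alg$ to strict rigs and from $\Lin$ to strict monoids.
Let $Q$ and $Q^+$ be their left adjoints.
As $\one$ restricts to $\Ga$, we have
\[ \Map(\cA,\Ga)\simeq\Map_{\Alg}(Q(\cA),\one). \]
\end{construction}

\begin{lemma}\label{additive}
The object of $\Lin$ underlying $Q(\cA)$ is $Q^+$ of the additive monoid of $\cA$, compatibly with multiplication by elements of $\cA(R)$.
\end{lemma}
\begin{proof}
The unit of the adjunction gives a map $Q^+(\cA)\to Q(\cA)$ with the stated compatibility.
Both sides preserve sifted colimits, so we may take $\cA=TX$ with $X$ finite.
Its additive monoid is free on $\Sym X$, and both sides are $\bigoplus_m(\Gamma^m\cO(X))^\vee$.
\end{proof}

\subsection{Characters}

A \emph{character} of a ring stack is a map to $\Ga$.
For an animated $R$-algebra $B$, write $B\langle r\rangle$ for $\Ga\otimes_RB$, regarded as a $W$-algebra through $w_r$.
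Say that a map of $W$-algebras is an \emph{equivalence at level $r$} if it induces an equivalence on $\Map_W(-,B\langle r\rangle)$ for all $B$.

\begin{proposition}\label{characters}
Let $x\in\ZpN(R)$.
\begin{enumerate}
\item The anima of characters of $W$ over $R$ is the set of locally constant functions $\Spec R\to\N$, with the constant function $r$ corresponding to $w_r$.
\item The maps $W\to\Ga$ and $\cR_x\to\cG_x$ are equivalences at level $0$.
\item The maps $W\to F_*W$ and $\cR_x\to\cP_x$ are equivalences at every level $r\ge1$.
\end{enumerate}
\end{proposition}
\begin{proof}
Maps to $\Ga\otimes_RB$ are characters over $B$, so in (2) and (3) we may assume $B=R$.
By descent we may assume that $P$ is an algebra over
\begin{equation}\label{cover}
 \Z_{(p)}\bigl[z,\ (z^i-z^j)^{-1}: 0\le i<j\bigr],
\end{equation}
which is faithfully flat over $\Z_{(p)}$.
For a strict monoid $G$ with an endomorphism $[z]$, and for $q\ge1$, put
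\[ Q_q(G)=\fib\bigl(Q^+(G)\to Q^+(G)[([z]-z^q)^{-1}]\bigr). \]
This functor preserves colimits.
If $Y$ is a flat affine scheme with an action of $\Mm$, then $[z]-z^q$ vanishes on the weight $q$ part $\cO(Y)_q$ and is invertible on the sum of the other weights.
So $Q_q(\Sym Y)=\cO(Y)_q^\vee$.

We first compute $Q_q(\Wbig)$.
Let $W^+$ be the cofiber, in strict monoids, of $\N=\Sym(\{0\})\to\Sym(\mathbb A^1)$.
Its underlying prestack is the homotopy quotient by $\N$, which is $\colim_m\Sym^m\mathbb A^1$.
The Teichm\"uller map induces $W^+\to\Wbig$, identifying $\Sym^m\mathbb A^1$ with the power series which are polynomials of degree at most $m$.
This inclusion is an isomorphism on functions of weight at most $m$, and remains so on every component after applying an iterate of $\Sym$.
Comparing bar resolutions, we get $Q_q(W^+)\simeq Q_q(\Wbig)$.
On the other hand $Q_q(W^+)=\cO(\mathbb A^1)_q^\vee$ by definition.
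The $q$th ghost map restricts to $a\mapsto a^q$ on $\mathbb A^1$, so it induces an equivalence $Q_q(\Wbig)\simeq\one$.

The ring scheme $W$ is a direct factor of $\Wbig$ over $\Z_{(p)}$, and the projection preserves $[z]$.
For $q=p^r$ the ghost map factors through it.
Hence $w_r$ induces $Q_{p^r}(W)\simeq\one$.
By Lemma \ref{additive}, the map of algebras
\[ Q(W)\to\one\times Q(W)[c^{-1}],\qquad c=[z]-z^{p^r}, \]
is then an equivalence.
Let $e_r$ be the idempotent $(1,0)$.
For any $W$-algebra $\cA$, the algebra $Q(\cA)[e_r^{-1}]$ has underlying object $Q_{p^r}(\cA)$, and
\begin{equation}\label{levelr}
 \Map_W(\cA,R\langle r\rangle)\simeq\Map_{\Alg}(Q(\cA)[e_r^{-1}],\one).
\end{equation}

Let $\chi$ be a character of $W$.
The polynomial $\chi([a])\in\pi_0(R)[a]$ is multiplicative and unital, so it is Zariski-locally a monomial $a^q$.
Over a residue field $\chi$ kills $p=VF$, hence kills $VW$, and so factors through an endomorphism of the ring $\Ga$.
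Thus $q=p^r$ for some $r$.
Then $\chi$ kills $c$, so it inverts $e_r$.
The anima of characters inverting $e_r$ is $\Map(\one,\one)$, which is contractible.
This proves (1).

The computation above, with $z^p$ in place of $z$, shows that $w_{r-1}$ induces $Q_{p^r}(F_*W)\simeq\one$ for $r\ge1$.
Also $Q_1(F_*W)=0$, since all weights in its bar resolution are divisible by $p$.
Now the first square of \eqref{squares} and the square defining $\cR_x$ are pushouts of additive strict monoids, because in each of them one of the maps to the lower corner is pointwise surjective on $\pi_0$.
So $Q_{p^r}$ takes them to bicartesian squares.

For $r=0$, the algebra $Q(\cA)[e_0^{-1}]$ vanishes for $\cA=F_*W$, and hence for every $F_*W$-algebra $\cA$.
The two squares and \eqref{levelr} give (2).
For $r\ge1$, the functor $Q_{p^r}$ inverts $W\to F_*W$ because $w_{r-1}F=w_r$.
By the first square it inverts $\Ga\to\GadR$.
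As $Q(-)[e_r^{-1}]$ preserves pushouts of algebras, it inverts $\cG_x\to\cD_x$, and by the second square it inverts $\cR_x\to\cP_x$.
This gives (3).
\end{proof}

The \emph{level} of a character of a $W$-algebra is the locally constant function $r$ such that it restricts to $w_r$ on $W$.
It can be read off from the underlying ordinary map.

\subsection{Morphisms}

For $J\subseteq\N$, let $\cC_J$ be the category of $W$-algebras generated under limits by the $B\langle r\rangle$ with $r\in J$.

\begin{lemma}\label{limits}
For $y\in\ZpN(R)$ we have $\cG_y\in\cC_{\{0\}}$ and $\cP_y,\cD_y\in\cC_{\ge1}$.
Consequently $F^m_*\cR_y\in\cC_{\ge m}$ for $m\ge0$.

For any $\cY\in\cC_\N$, the anima $\Map(W,\cY)$ is a set.
An element $h$ of it is the structure map if and only if $\chi h$ has the same level as $\chi$, for every character $\chi$ of $\cY$ over a field.
\end{lemma}
\begin{proof}
We have $\cG_y=(R/L)\langle0\rangle$.
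Both $\cP_y$ and $\cD_y$ have the form $F_*(W\otimes_{W(R)}C)$, where $C$ is a $W(R)$-algebra which is perfect as a module.
Tensoring with $C$ preserves the limit $W=\lim W_r$ and the pullbacks \eqref{squares}, so $W\otimes_{W(R)}C\in\cC_\N$.
It remains to note that $F_*B\langle r\rangle=B\langle r+1\rangle$.

The last two assertions hold for $B\langle r\rangle$ by Proposition \ref{characters}(1).
They pass to limits, as a limit of sets is a subset of their product.
\end{proof}

\begin{proposition}\label{Wlinear}
The functor $x\mapsto\cR_x$ from $\ZpN(R)$ to strict $W$-algebras is fully faithful.
\end{proposition}
\begin{proof}
Let $x=(I,L,u)$.
By the definition of $\ZpN$, the anima $\Hom(x,y)$ is
\begin{equation}\label{hom}
 \Map_{W(R)}(W(R)/I,\cP_y(R))\times_{\Map_{W(R)}(W(R)/I,\,\cD_y(R))}\Map_R(R/L,\cG_y(R)),
\end{equation}
where $W(R)$ stands for the global sections of $F_*W$.
The functor maps this termwise to
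\[ \Map_W(\cR_x,\cP_y)\times_{\Map_W(\cR_x,\cD_y)}\Map_W(\cR_x,\cG_y)=\Map_W(\cR_x,\cR_y). \]
For $\cY=\cP_y$ or $\cD_y$, Proposition \ref{characters}(3) and Lemma \ref{limits} give
\[ \Map_{F_*W}(\cP_x,\cY)\simeq\Map_W(\cP_x,\cY)\simeq\Map_W(\cR_x,\cY), \]
so the map is an equivalence on two of the terms.
Proposition \ref{characters}(2) treats the third in the same way.
\end{proof}

\begin{theorem}\label{ff}
The functor from $\ZpS(R)$ to strict ring stacks over $R$ is fully faithful.
\end{theorem}
\begin{proof}
By descent it suffices to consider $x,y\in\ZpN(R)$; write $x=(I,L,u)$.
We grade the morphisms on both sides by the power of Frobenius involved, in the spirit of \cite[\S 8]{Dr}.

Suppose $R\ne0$.
Before sheafification, $\ZpS(R)$ is the quotient by translation of a $\Z$-indexed chain of copies of $\ZpN(R)$, in which $\jdR$ in each copy is glued to $\jHT$ in the next.
The morphisms from $x$ to $y$ thus form $\bigsqcup_m\Hom^m(x,y)$, where $\Hom^m$ consists of the maps in the chain from $x$ in copy $0$ to $y$ in copy $m$.
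The functor $\jdR$ is the inclusion of a cosieve and $\jHT$ that of a sieve.
So each copy is a full subcategory of the chain, and maps between different copies are computed by coends over $\ZpP(R)$; this is composition of correspondences \cite{AF}.
Since $x\to\jdR I$ is the universal map from $x$ to the image of $\jdR$, we find:
\begin{enumerate}
\item[(i)] $\Hom^0(x,y)$ is the mapping anima in $\ZpN(R)$;
\item[(ii)] for $m\ge1$, composition with $x\to\jdR I\simeq\jHT I$ identifies $\Hom^{m-1}(\jHT I,y)$ with $\Hom^m(x,y)$;
\item[(iii)] $\Hom^m(x,y)$ is empty for $m<0$, unless $m=-1$ and $y=\jdR I'$, in which case it is $\Hom^0(x,\jHT I')$.
\end{enumerate}
It suffices to decompose the sheaf of maps $\cR_x\to\cR_y$ compatibly into pieces with the same properties.

Over a field, $I$ maps to zero under every $w_r$.
So by Proposition \ref{characters}, $\cR_x$ has exactly one character $\chi^x_r$ of each level $r\ge\epsilon_x$ and no others, where $\epsilon_x=0$ if $t=0$ and $\epsilon_x=1$ otherwise.
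Composition with the endomorphism $a\mapsto a^p$ of $\Ga$ takes $\chi^x_r$ to $\chi^x_{r+1}$.
Hence for $f\colon\cR_x\to\cR_y$ there is an integer $m\ge\epsilon_x-\epsilon_y$ with $\chi^y_rf=\chi^x_{r+m}$ for all $r\ge\epsilon_y$.
Call it the \emph{degree} of $f$.
Over a general $R$ the degree is locally constant on $\Spec R$, since $\chi_1^y$ is defined over $R_{\mathrm{red}}$ and levels are locally constant.
Degrees add under composition, $W$-algebra maps have degree $0$, and $\gamma$ has degree $1$.
So $\Hom^m(x,y)$ is sent to maps of degree $m$.

By Lemma \ref{limits}, for $m\ge0$ the anima of maps of degree $m$ is $\Map_W(\cR_x,F^m_*\cR_y)$.
Property (i) is now Proposition \ref{Wlinear}.
Property (ii) follows from Proposition \ref{characters}(3), since $F^m_*\cR_y\in\cC_{\ge1}$ and $\cP_x=\cR_{\jdR I}$.
Finally, a map of constant negative degree has degree $-1$ and forces $\epsilon_y=1$ at every point.
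Then $y=\jdR I'$, and composing with $\gamma$ gives (iii).
\end{proof}

\section{From ordinary to strict}\label{sec:compare}

\subsection{Symmetric products}

Call a finite group a \emph{tree group} if it is obtained from the trivial group by forming finite products and wreath products $G\mapsto G\wr\Sigma_m$.
The automorphism group of a finite rooted tree with some of its vertices labelled is a tree group.

\begin{lemma}\label{tree}
If $G$ is a tree group, then $H_i(G;\Fp)=0$ for $0<i<2p-3$, and $H_{2p-3}(G;\Fp)$ is generated by the images of the homology of the subgroups of order $p$.
\end{lemma}
\begin{proof}
By Nakaoka \cite{Na1,Na2}, $H_*(\Sigma_m;\Fp)$ injects into $H_*(\Sigma_\infty;\Fp)$, and the first nonzero reduced group of the latter is one-dimensional, lies in degree $2p-3$, and comes from $C_p\subseteq\Sigma_p$.
This gives the lemma for symmetric groups.
Both properties pass to split extensions by the Hochschild--Serre spectral sequence.
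\end{proof}

\begin{proposition}\label{vanishing}
Let $X$ be a coproduct of affine spaces over $\Z$, and let $N$ be an abelian group killed by a power of $p$.
For every $j\ge0$, the fiber of
\[ R\Gamma(\Sym^{\circ j}X,\Ga\otimes N)\to R\Gamma(\SP^{\circ j}X,\Ga\otimes N) \]
lies in degrees $\ge 2p-1$.
\end{proposition}
\begin{proof}
We may assume $pN=0$.
Left Kan extension from flat $\Z$-algebras is pointwise a sifted colimit, so it commutes with $\SP$.
Both prestacks are therefore left Kan extended from flat $\Z$-algebras, and we compute there.

The map $\SP^{\circ j}X\to\Sym^{\circ j}X$ is a coproduct, indexed by rooted trees whose vertices at height $j$ are labelled by components of $X$, of maps
\[ Y/G\to\Spec\cO(Y)^G. \]
Here $Y$ is the product of the labels, $G$ is the automorphism group of the labelled tree, and $Y/G$ is the presheaf of orbit sets.
The group $G$ permutes the monomials on the affine space $Y$.
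The stabilizer of a monomial, or of a point of $Y$, is the automorphism group of a finer labelling, so it is a tree group.
Since $\cO(Y)^G\otimes N=(\cO(Y)\otimes N)^G$, our map is an isomorphism on $H^0$.
We must show that $H^i(Y/G,\Ga\otimes N)=0$ for $0<i\le2p-3$.

The fibers of $Y_{hG}\to Y/G$ are classifying spaces of tree groups.
By Lemma \ref{tree} its presheaf of relative $\Fp$-chains is $(2p-2)$-connective, so
\[ H^i(Y/G,\Ga\otimes N)\to H^i(Y_{hG},\Ga\otimes N)=H^i(G,\cO(Y)\otimes N) \]
is injective for $i\le 2p-3$.
By Shapiro's lemma and Lemma \ref{tree}, the target vanishes for $0<i<2p-3$, and for $i=2p-3$ it is detected on the subgroups $C\subseteq G$ of order $p$.

For such a $C$, only the $C$-fixed monomials contribute to cohomology in positive degrees.
Distinct fixed monomials restrict to distinct monomials on the affine space $Y^C$.
Hence $H^{2p-3}(C,\cO(Y)\otimes N)$ injects into $H^{2p-3}(Y^C\times BC,\Ga\otimes N)$.
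But $Y^C\times BC\to Y/G$ factors through the affine scheme $Y^C$, so every class coming from $Y/G$ restricts to zero.
\end{proof}

\begin{proposition}\label{comparison}
Let $R$ be $n$-truncated.
Let $\cA$ and $\cB$ be two strict ring stacks, or two strict monoids, whose underlying prestacks are stacks fpqc-locally isomorphic to ones of the form $\cR_x$.
Then the forgetful map from strict maps $\cA\to\cB$ to ordinary maps is an equivalence if $n\le2p-3$, and a monomorphism if $n=2p-2$.
\end{proposition}
\begin{proof}
We treat rings; the proof for monoids is the same.
Flat $R$-algebras are $n$-truncated, so we may assume that the underlying stacks are $\cR_x$ and $\cR_y$ as in Lemma \ref{presentation}.

By that lemma, the functor $S\mapsto\cR_y(S\otimes R)$ on flat $\Z$-algebras is built by extensions and limits from functors $\Ga\otimes N[i]$, with $N$ a homotopy group of $R$ and $i\le n+1$.
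Thus for $X$ a coproduct of affine spaces over $R$, Proposition \ref{vanishing} shows that the fiber of
\[ R\Gamma(T^{j}X,\cR_y)\to R\Gamma(T_0^{j}X,\cR_y) \]
lies in degrees $\ge2p-2-n$.
As $T$ and $T_0$ preserve sifted colimits, the same is true for all polynomial $X$, and in particular for $X=\cA$.

By the bar resolutions, the forgetful map is the totalization of
\[ \Map(T^\bullet\cA,\cB)\to\Map(T_0^\bullet\cA,\cB), \]
where the maps are maps of prestacks.
Its fiber over an ordinary map $f$ is the totalization of the cosimplicial anima $K^\bullet$ of termwise fibers, and $K^0=*$.
If $n\le2p-3$, each $K^j$ is empty or contractible; it receives a map from $K^0$, so it is contractible.
If $n=2p-2$, each $K^j$ is a set.
The totalization is then a point if the two cofaces $K^0\to K^1$ agree, and is empty otherwise.
\end{proof}

\subsection{From monoids to rings}

\begin{proposition}\label{interpolation}
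Let $R$ be $(2p-2)$-truncated and let $x,y\in\ZpN(R)$.
If an ordinary ring map $f\colon\cR_x\to\cR_y$ lifts to a strict map of multiplicative monoids, then it lifts to a strict ring map.
\end{proposition}
\begin{proof}
Write $\cA=\cR_x$ and $\cB=\cR_y$.
Lifts are unique by Proposition \ref{comparison}, so we may work locally.
We thus assume that $x$ and $y$ are as in Lemma \ref{presentation} and that $R$ is an algebra over \eqref{cover}.
The elements $c_i=[z^i]\in\cA(R)$ have invertible differences, since a Witt vector over $R$ is a unit as soon as its first coordinate is.

Let $\varepsilon\colon T\cA\to\cA$ be the counit, and let $g\colon T\cA\to\cB$ be the strict rig map extending the map of prestacks $f$.
The ring structure of $f$ gives a homotopy $h$ between the ordinary rig maps $T_0\cA\to\cB$ obtained by restricting $f\varepsilon$ and $g$.
By the end of the preceding proof, it suffices to extend $h$ to a homotopy between $f\varepsilon$ and $g$ as maps of prestacks.

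By a pair $(Z,Z_0)$ we mean a map of prestacks $Z_0\to Z$.
Let $\cE(Z,Z_0)$ be the rig of homotopy classes of maps of pairs $(Z,Z_0)\to(T\cA,T_0\cA)$.
The triple $(f\varepsilon,g,h)$ defines a homomorphism
\[ \rho\colon\cE(Z,Z_0)\to\pi_0\bigl(\cB(Z)\times_{\cB(Z_0)}\cB(Z)\bigr). \]
Call $e$ \emph{good} if $\rho(e)$ lies in the diagonal subring $\pi_0\cB(Z)$, or equivalently if the pullback of $h$ to $Z_0$ extends to $Z$.
If $Z_0=Z$ then every element is good.
In particular each $c_i$, viewed in $\cE(*,*)$ through $\cA\to T_0\cA$, is good, and $\rho(c_i)=f(c_i)$.
We must show that the identity of $(T\cA,T_0\cA)$ is good.

For $0\le j\le m$, the $j$th elementary symmetric function defines a natural map of pairs $(\Sym^mZ,\SP^mZ_0)\to(TZ,T_0Z_0)$.
Composing with the rig maps extending $e\in\cE(Z,Z_0)$ gives an element $\sigma_j(e)\in\cE(\Sym^mZ,\SP^mZ_0)$.
For $c\in\cE(*,*)$ we have
\begin{equation}\label{expand}
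 \sigma_m(c+e)=\sum_{j=0}^mc^{m-j}\sigma_j(e).
\end{equation}
Indeed, this is an identity between natural maps $\Sym^mZ\to T(Z\sqcup*)$, compatible with its analogue for $\SP^m$ and $T_0$.
It holds on the nose when $Z$ is a family, where all the objects are presheaves of sets on $\Fl_P$, and it extends by sifted colimits.

Suppose that $e$ is good.
We claim that $\sigma_m(e)$ is good.
The two composites $\Sym Z\to T\cA\rightrightarrows\cB$ are strict maps of multiplicative monoids, by the hypothesis on $f$.
Since $\Sym Z$ is free, the homotopy on $Z$ extends to a homotopy of strict monoid maps.
Its restriction to $\SP Z_0$ is a homotopy of ordinary monoid maps which agrees with $h$ on $Z_0$.
As $\SP Z_0$ is free, it agrees with $h$, proving the claim.

Apply the claim to $c_i+e$ for $0\le i\le m$.
The Vandermonde matrix of the $f(c_i)$ is invertible over the diagonal subring, so \eqref{expand} shows that every $\sigma_j(e)$ is good.

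Now start with the tautological element of $\cE(\cA,\cA)$.
Applying the products $\sigma_m$ for all $m$, we see that the inclusion of $(\Sym\cA,\SP\cA)$ is good.
Applying the sums $\sigma_1$ for all $m$ to that inclusion, we see that the identity of $(T\cA,T_0\cA)$ is good.
\end{proof}

\section{The main result}\label{sec:main}

\begin{recollection}[{\cite[Theorem 1.7.4]{LM}}]\label{LMthm}
Let $R$ be a discrete $p$-nilpotent ring, and let $\cR$ be a ring stack on discrete $R$-algebras.
If the abelian monoid stack $\Mm(\cR)$ comes locally from $\ZpS$, then $\cR$ comes from an $R$-point of $\ZpS$.
\end{recollection}

To pass from discrete to animated rings, we consider square-zero extensions
\begin{equation}\label{sqzero}
 R=\overline R\times_{R'}R_0,\qquad R_0=\pi_0\overline R,\qquad R'=R_0\oplus N[i+1].
\end{equation}
Here $N$ is a discrete module, $i\ge0$, the map $d\colon\overline R\to R'$ lies over $R_0$, and $d_0\colon R_0\to R'$ is the zero section.
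Classical square-zero extensions have this form with $i=0$, and the Postnikov stages $\tau_{\le i}\to\tau_{\le i-1}$ have it with $i\ge1$.

\begin{lemma}\label{lifting}
In the situation \eqref{sqzero}, let $\cR$ be a cohesive ring stack over $R$, either strict or ordinary.
Suppose given $\bar x\in\ZpN(\overline R)$ and an isomorphism $\alpha\colon\cR_{\bar x}\to\cR|_{\overline R}$, with restrictions $x_0$ and $\alpha_0$ to $R_0$.
In the ordinary case, assume that
\[ g=(d_0^*\alpha_0)^{-1}\circ d^*\alpha\colon\cR_{d^*\bar x}\to\cR_{d_0^*x_0} \]
lifts to a strict map.
Then the pair $(\bar x,\alpha)$ lifts to $R$.
\end{lemma}
\begin{proof}
The map $g$ restricts to the identity over $R_0$, so it has degree $0$.
By Theorem \ref{ff} and its proof, it comes from an isomorphism $d^*\bar x\simeq d_0^*x_0$ in $\ZpN(R')$.

The functors $S\mapsto S$, $W(S)$ and $W(S)/p$ take \eqref{sqzero} to pullbacks along surjections, and invertible modules glue along these \cite[Theorem 16.2.0.2]{SAG}.
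So $\bar x$ and $x_0$ glue to a point $x\in\ZpN(R)$.
By cohesiveness, each of $\cR_x$ and $\cR$ is the fiber product of the Weil restrictions of its base changes to $\overline R$, $R'$ and $R_0$.
By the choice of $x$, the maps $\alpha$ and $\alpha_0$ identify these two diagrams.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Full faithfulness is Theorem \ref{ff}.
Together with descent, it shows that (1) is fpqc-local on $R$.
Clearly (1) implies (3), and it implies (2) by Lemma \ref{presentation}.

Assume (2).
\'Etale covers of $\pi_0(R)/J$ lift to $R$, so we may suppose that the given point lies in $\ZpN$.
By Lemma \ref{lifting} we can lift it, together with the isomorphism, first to $\pi_0R$ and then successively to each $\tau_{\le i}R$.
The stack $\ZpN$ is nilcomplete, because $\Div$ is and $W$ commutes with truncation.
Since $\cR$ and the stacks $\cR_x$ are nilcomplete too, we obtain (1) in the limit.

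Assume (3).
After localizing, $\Mm(\cR)\simeq\Mm(\cR_y)$ with $y$ as in Lemma \ref{presentation}, so $\cR$ is cohesive and polynomial.
Put $R_0=\pi_0R$.
By Recollection \ref{LMthm}, after an \'etale localization there is a point $x_0\in\ZpN(R_0)$, again as in Lemma \ref{presentation}, and an isomorphism $\cR_{x_0}\simeq\cR|_{R_0}$ of ordinary ring stacks on discrete $R_0$-algebras.
Both sides are polynomial, hence left Kan extended from flat $R_0$-algebras.
This Kan extension is pointwise a sifted colimit, so it respects ring structures, and the isomorphism extends to all animated $R_0$-algebras.
It is strict by Proposition \ref{comparison}.
Thus (2) holds locally, and (1) follows.
\end{proof}

\begin{proof}[Proof of the positive assertions of Theorem \ref{thmB}]
Part (a) follows from Theorem \ref{ff} and Proposition \ref{comparison}.
In particular (1) is again local on $R$ when $n\le2p-3$.
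For (b) and (c) we repeat the proof above.
The only new point is to check that the map $g$ of Lemma \ref{lifting} is strict at each stage $i\le n$.
If $i\le2p-4$, then $R'$ is $(2p-3)$-truncated and Proposition \ref{comparison} applies.
This proves (c).

For (b) there remains the stage $i=2p-3$, where we have an isomorphism $\beta\colon\Mm(\cR)\to\Mm(\cR_y)$ over $R$.
The monoid isomorphisms $\beta\alpha$ over $\overline R$ and $\beta\alpha_0$ over $R_0$ are strict by Proposition \ref{comparison}.
The two pullbacks of $\cR_y$ to $R'$ are strictly identified, as $y$ is defined over $R$.
So $g=(d_0^*(\beta\alpha_0))^{-1}\circ d^*(\beta\alpha)$ is strict on multiplicative monoids.
Since $R'$ is $(2p-2)$-truncated, Proposition \ref{interpolation} shows that $g$ is strict.
\end{proof}

\section{Counterexamples}\label{sec:counter}

\subsection{Two derivations}

In this subsection we work with presheaves on discrete $\Fp$-algebras.
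Put
\[ H=\cofib(\Ga\to\GadR),\qquad \cH=\Ga\oplus H, \]
the latter being the trivial square-zero extension.
By \eqref{squares}, $H$ is the cofiber of $F\colon W\to F_*W$ as a $W$-module, so it is the fpqc sheafification of $\Gash[1]$.
Let $E_j$ be $\Ga$ with $a\in\Ga$ acting by $a^{p^j}$, and let $\Lambda=\Fp[\Mm]$ be the pointwise monoid ring.
Call a derivation \emph{additively nonzero} if it is nonzero as a map of presheaves of complexes of abelian groups.

\begin{proposition}\label{derivations}
There are additively nonzero derivations
\[ \lambda\colon\cH\to E_1[2p-1]\qquad\text{and}\qquad\mu\colon\Ga\to E_1[2p], \]
where $\mu$ is a derivation relative to $\Lambda$.
\end{proposition}

We will use the following computation.

\begin{recollection}[{\cite{Br78,FLS}}]\label{FLS}
Let $\cF$ be the category of functors from finite-dimensional $\Fp$-vector spaces to $\Fp$-vector spaces, let $\mathrm{Id}$ be the inclusion, and let $q$ be a power of $p$.
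Then $\Ext^i_\cF(\mathrm{Id},S^q)$ is $\Fp$ if $i\ge0$ is divisible by $2q$, and is zero otherwise.
Moreover, $\Ext^i_\cF(\mathrm{Id},\Gamma^q)=\Ext_\cF^{i-2q+2}(\mathrm{Id},S^q)$.
The latter follows from the two Koszul complexes, since $\Ext^*_\cF(\mathrm{Id},-)$ kills a tensor product of two functors vanishing at $0$.
\end{recollection}

\begin{proof}[Proof of Proposition \ref{derivations}]
Let $V$ be $\Ga$ or $\Gash$.
Resolving $\mathrm{Id}$ by sums of the projectives $\Fp[(-)^k]$ gives a resolution of $V$ by sums of the $\Lambda$-modules $\Fp[V^k]$.
The cobar complex for $\RHom_\Lambda(\Fp[V^k],E_j)$ computes $\Ext$ of graded vector spaces, so it is just the weight $p^j$ part of $\cO(V^k)$.
Hence
\[ \Ext^*_\Lambda(\Ga,E_j)=\Ext^*_\cF(\mathrm{Id},S^{p^j}),\qquad \Ext^*_\Lambda(\Gash,E_j)=\Ext^*_\cF(\mathrm{Id},\Gamma^{p^j}). \]
The sections of the internal $\Ext$ over an algebra $S$ are computed in the same way, with the coefficients tensored with $S$, and they vanish in the same degrees.

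We obtain nonzero classes in $\Ext^{2p}_\Lambda(\Ga,E_1)$ and $\Ext^{2p-2}_\Lambda(\Gash,E_1)$, and they remain nonzero over $\Z$.
Indeed, the kernel of $\Ext^i_\Lambda\to\Ext^i_{\Z[\Mm]}$ is a quotient of $\Ext^{i-2}_\Lambda$, which vanishes in both cases.
And $\Ext^i_{\Z[\Mm]}(V,E_1)\to\Ext^i_\Z(V,E_1)$ is split by projection to weight $p$, as one sees by resolving $V$ by sums of the $\Z[V^k]$.
It remains to lift the two classes to derivations.

Call a module $M$ over $\Lambda$, or over $\Ga$, \emph{$c$-null} if the internal $\RHom(M,E_j)$ over that ring lies in degrees $\ge c$ for all $j\ge1$.
Such modules are closed under colimits and extensions and include the $c$-connective ones.
Tensoring with an $a$-connective module takes $c$-null modules to $(c+a)$-null ones.
Let $C=\cofib(\Lambda\to\Ga)$, which is $1$-connective.
By Recollection \ref{FLS}, and because the $E_j$ are fpqc sheaves of complexes, the $\Lambda$-module $H$ is $(2p-1)$-null and the $\Lambda$-module $C$ is $2p$-null.

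The bar resolution filters the $\Ga$-module $H$ with graded pieces $\Ga\otimes_\Lambda C^{\otimes k}\otimes_\Lambda H[k]$.
Those with $k\ge1$ are $(2p+1)$-null, so $\Ext^{2p-1}_{\Ga}(H,E_1)=\Ext_\Lambda^{2p-1}(H,E_1)$.
Our class in this group thus gives a $\Ga$-linear map $H\to E_1[2p-1]$, and hence the derivation $\lambda$.

For $\mu$, let $\mathbb L$ be the cotangent complex of $\Lambda\to\Ga$.
We show that the universal derivation induces an isomorphism
\begin{equation}\label{hurewicz}
 \Ext^{2p}_{\Ga}(\mathbb L,E_1)\simeq\Ext^{2p}_\Lambda(C,E_1)=\Ext^{2p}_\Lambda(\Ga,E_1).
\end{equation}
Write $\Ga\oplus J_m$ for the tensor of $\Ga$ with the $m$-sphere in animated $\Lambda$-algebras.
Then $J_0=\Ga\otimes_\Lambda C$, and the bar construction filters $J_{m+1}$ with graded pieces $(J_m[1])^{\otimes k}$ for $k\ge1$.
By induction, $J_m$ is $(m+1)$-connective and $(2p+m)$-null, and the cofiber of $J_m[1]\to J_{m+1}$ is $(2p+m+3)$-null.
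So $\Ext_{\Ga}^{2p+m}(J_m,E_1)$ is independent of $m$, and equals the right side of \eqref{hurewicz}.

Take $m=2p+2$.
The adic filtration $J_m^k$ of $J_m$ has graded pieces $\LSym^k(\mathbb L[m])$, and $J_m^k$ is $k$-connective by Quillen's convergence theorem \cite{Qu}.
Suppose that $\mathbb L$ is $c$-null, with $0\le c\le2p$.
So are its Frobenius pullbacks, as the Frobenius pushforward of $E_j$ is $E_{j+1}$.
By Lemma \ref{stablesym} below, $J_m^2$ is then $(c+m+2)$-null.
The cofiber sequence $J_m^2\to J_m\to\mathbb L[m]$ now shows that $\mathbb L$ is $\min(2p,c+3)$-null.
Starting from $c=0$, we conclude that $\mathbb L$ is $2p$-null and that $J_m^2$ is $(2p+m+2)$-null.
The same cofiber sequence then gives \eqref{hurewicz}.
\end{proof}

The following lemma was used above; for a similar use of Frobenius twists, see \cite[Appendix to Lecture XII]{Sc}.

\begin{lemma}\label{stablesym}
Let $k,m\ge2$.
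For a connective module $M$ over an animated $\Fp$-algebra, $\LSym^k(M[m])$ has a natural finite filtration in which each graded piece is either $2m$-connective or a sum of iterated Frobenius pullbacks of $M[i]$ with $i\ge m+2$.
\end{lemma}
\begin{proof}
For $M$ finite free over a polynomial ring, $\pi_i\LSym^k(M[m])$ is the value on $M$ of a strict polynomial functor of degree $k$ defined over $\Fp$.
It vanishes for $i<m+2$ by d\'ecalage \cite[\S 25.2.4]{SAG}.
It is additive for $i<2m$, because the cross effects are $2m$-connective.
An additive strict polynomial functor of degree $k$ is determined by its value on a line, on which $a$ acts by $a^k$, so it is a sum of Frobenius twists.
Now extend the Postnikov filtration by sifted colimits in the pair formed by the ring and the module.
\end{proof}

\subsection{The Hodge point}

Let $x\in\ZpN(\Fp)$ be the Hodge point: $I=(p)$, $t=0$, and $\cP_x=\GadR\to\cD_x$ is the structure map.
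Then $\cG_x=\Ga\oplus\Ga[1]$ and $\cD_x=\GadR\oplus\GadR[1]$, so $\cR_x=\cH$, where we now regard $H$ and $\cH$ as functors on all animated $\Fp$-algebras.
Put $R_m=\Fp\oplus\Fp[m]$.

\begin{lemma}\label{noauts}
For $m\ge2$, an automorphism of $x$ in $\ZpS(R_m)$ which restricts to the identity over $\Fp$ is homotopic to the identity.
\end{lemma}
\begin{proof}
It has degree $0$, so it lies in $\ZpN(R_m)$.
Write $\cP^\circ$ for the fiber of $\cP_x(R_m)\to\cP_x(\Fp)$, and define $\cD^\circ$ and $\cG^\circ$ likewise.
These are $m$-connective, and $\cP^\circ\to\cD^\circ$ is surjective on $\pi_m$.
By \eqref{hom}, the endomorphisms lifting the identity form a fiber product $\Omega\cP^\circ\times_{\Omega\cD^\circ}\Omega\cG^\circ$.
Here $\Omega\cG^\circ$ is connected and $\Omega\cP^\circ\to\Omega\cD^\circ$ has connected fibers, so the fiber product is connected.
\end{proof}

\begin{construction}\label{exotic}
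Let $m\ge2$, and let $\xi\colon\cH\to E_1[m+1]$ be a derivation on discrete algebras.
We attach to it an automorphism $g_\xi$ of the ordinary ring stack $\cH|_{R_m}$.
Write $\Res\cH$ for $S\mapsto\cH(S\otimes R_m)$.
Since $\cH$ is polynomial, an endomorphism of $\cH|_{R_m}$ is the same as a ring map $\cH\to\Res\cH$ on discrete algebras.

As a $\Ga$-module we have $\Res H=H\oplus H'$, and there is an additively split ring map
\[ \cH\oplus H'=\Ga\oplus\Res H\to\Res\cH. \]
The fiber of $W(S\otimes R_m)\to W(S)$ is $K(S)[m]$, where $K(S)=W(\epsilon S)$ with $\epsilon^2=0$.
As a $W$-module $K=\prod_{j\ge0}E_j$, and $F$ vanishes on it.
So $H'$, the cofiber of $F$ on $K[m]$, is additively $K[m]\oplus K[m+1]$.
The inclusion of the factor $E_1$ of its top homotopy presheaf is a $\Ga$-linear map $E_1[m+1]\to H'$ which is additively split.
Define $g_\xi$ by the composite
\[ \cH\xrightarrow{(\id,\xi)}\cH\oplus E_1[m+1]\to\cH\oplus H'\to\Res\cH. \]
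It restricts to the identity over $\Fp$, so it is an automorphism by cohesiveness.
If $\xi$ is additively nonzero, then $g_\xi\not\simeq\id$.
In that case $g_\xi$ does not come from $\ZpS(R_m)$, by Lemma \ref{noauts} and full faithfulness over $\Fp$.
\end{construction}

\begin{proof}[Proof of the negative assertions of Theorem \ref{thmB}]
The automorphism $g_\lambda$ over $R_{2p-2}$ is a counterexample for (a).

For the other two, write $R_{m-1}=\Fp\times_{R_m}\Fp$.
Then $\cH|_{R_{m-1}}$ is the fiber product of the Weil restrictions of two copies of $\cH$ over that of $\cH|_{R_m}$.
Let $\cH_\xi$ be the ordinary ring stack over $R_{m-1}$ obtained by composing one of the two maps in this fiber product with $g_\xi$.

Suppose that $g_\xi$ is homotopic to the identity as a map of stacks.
Then the underlying stack of $\cH_\xi$ is that of $\cH|_{R_{m-1}}$.
In particular $\cH_\xi$ is cohesive, and the two projections induce isomorphisms $\cH_\xi|_{\Fp}\simeq\cH$, which differ by $g_\xi$ over $R_m$.
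If $\cH_\xi$ came from $\ZpS$, then so would these two isomorphisms, by full faithfulness over $\Fp$, and hence so would $g_\xi$.
Thus for additively nonzero $\xi$, the ring stack $\cH_\xi$ satisfies (2) but not (1).

For (c), take $\xi=\lambda$ and $m=2p-2$.
As a map of stacks, $\lambda$ is pulled back from a class in $H^{2p-1}(B\Gash,\cO)$.
This group vanishes, since $B\Gash$ has cohomological dimension $1$ \cite[\S 2.4]{Bh}.
So $\cH_\lambda$ is a counterexample over $R_{2p-3}$.

For (b), take $m=2p-1$, and let $\xi$ be the composite of $\mu$ with the split projection $\cH\to\Ga$.
Since $\mu$ is a derivation relative to $\Lambda=\Fp[\Mm]$, the section $(\id,\mu)$ of $\Ga\oplus E_1[2p]\to\Ga$ agrees with the zero section on multiplicative monoids.
Hence $g_\xi$ is homotopic to the identity as a map of abelian monoid stacks, and $\Mm(\cH_\xi)\simeq\Mm(\cH)|_{R_{2p-2}}$.
So $\cH_\xi$ satisfies (3) but not (1).
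\end{proof}

\end{document}
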